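\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\d{\mathrm{d}}
\def\Hil{\mathcal{H}}
\def\En{\mathcal{E}}
\def\loc{\mathrm{loc}}
\def\Im{\mathrm{Im}\,}
\def\Re{\mathrm{Re}\,}

\begin{document}

\begin{center}
{\LARGE\bf A COMPLETE SET OF DIRAC BEABLES}

\vspace{.1in}
{\large\bf FROM TWO REGIONS OF RELATIONAL CONFIGURATION SPACE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Anderson used Halliwell's sojourn times in configuration space regions to give a formal construction of Dirac observables for relational particle models (RPM's), explicitly in 1- and 2-$d$. Whether these observables are complete was left open. I give an exact quantum construction, and prove completeness, for $N\geq3$ particles in any dimension $d$. The potentials allowed include Newtonian gravity for $d\geq2$ at every energy $E\geq0$, with collisions and collinear configurations retained.

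First, group averaging converges. It gives the same infinite-dimensional physical Hilbert space for every lapse that makes the constraint self-adjoint and varies slowly with scale. An example shows that the second condition cannot be dropped. On this space each bounded region has a trace class sojourn operator. The main result is that two such operators generate all compact operators. One region is arbitrary, the other is generic, and both can be as small as one likes. One sojourn operator never suffices. Finally, the sharp class operators of regions generate, as a closed lattice, exactly the time-reversal invariant propositions. Their logic is therefore not Boolean.
\end{abstract}

\section{Introduction}

\subsection{The Problem of Time and its Problem of Beables facet}

The wave equation $H\psi=0$ of a reparametrization-invariant theory contains no time. This is the best known of the difficulties that make up the Problem of Time \cite{KI}. The present paper concerns two others: finding an inner product on the solutions, and finding enough physical quantities.

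In the terminology of \cite{A12}, a {\bf Kucha\v{r} beable} is compatible with the linear constraints, and a {\bf Dirac beable} (or observable) is compatible with all the constraints. At the quantum level a Dirac beable is an operator on the physical Hilbert space. I call a set of bounded self-adjoint Dirac beables {\bf complete} if it acts irreducibly. Every bounded Dirac beable is then a strong limit of polynomials in the members of the set.

\subsection{Halliwell's approach and Anderson's extension of it}

Halliwell \cite{H03}, partly with Thorwart \cite{HT}, asks whether a history ever visits a region $R$ of configuration space. Classically this is expressed by
\begin{equation}
t_R=\int_{-\infty}^{\infty}1_R(x(\tau))\,\d\tau \qquad\mbox{and}\qquad \theta(t_R-\epsilon), \label{cl}
\end{equation}
where $1_R$ is the characteristic function of $R$, $\theta$ is the step function and $\epsilon>0$. Both quantities are constant along orbits. Halliwell later introduced a softened class operator, the $S$-matrix of an absorbing potential on $R$ \cite{H09}. Anderson \cite{A12} carried the first construction over to RPM's \cite{BB}, which also have linear constraints. Four issues remained.

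\medskip
\noindent Issue 1) The time integrals are formal and the class operators are semiclassical kernels. Independence of the lapse is checked only by counting conformal weights.

\noindent Issue 2) The explicit construction stops at $d=2$, because collinear configurations obstruct the reduction in higher dimensions.

\noindent Issue 3) Completeness is only raised as a possibility, which might need phase space regions (Sec 4.2 of \cite{A12}).

\noindent Issue 4) Regions combine in a Boolean way, which suggests that they cannot represent quantum propositions in general (Sec 8.2 of \cite{A12}).

\subsection{The status of these issues in other work}

Group averaging, and observables defined by integrating over all parameter time, were developed by Marolf among others \cite{Marolf}. Clock-based constructions are given in \cite{Clocks}. For an interacting model, convergence at the prescribed energy still has to be proved. Rescaling a constraint is known to be delicate \cite{Rescale}. The 3-$d$ relational $N$-body problem is studied in \cite{VHG}, but without a Hamiltonian constraint. Dittrich, H\"ohn, Koslowski and Nelson \cite{DHKN} show that non-integrable constrained systems can have too few Dirac observables, so completeness cannot be taken for granted.

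On the analytic side, Mourre theory \cite{Mourre} controls the $N$-body resolvent away from thresholds and eigenvalues. It covers Newtonian gravity at $E>0$ with constant lapse. The value $E=0$ favoured in relational physics \cite{BKM} is the threshold of total break-up. Zero-energy results for decaying attractive potentials are in \cite{FS}. Sec 3 adapts the weakly conjugate operator method of Boutet de Monvel and M\u{a}ntoiu, as developed by Richard and by Boussaid and Gol\'enia \cite{Weak}. I give the argument in full because I need collision singularities, a variable lapse and a description of the null states.

Sojourn operators are familiar in scattering theory \cite{Sojourn}. For the free equation they are the Toeplitz operators of Rozenblum and Vasilevski \cite{RV}. Finster and Oppio \cite{FO} prove irreducibility of a continuum of point operators on solutions of the Dirac equation. I know of no earlier proof that finitely many regions give a complete set.

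\subsection{Outline of the rest of this paper}

Sec 2 specifies the models. Sec 3 constructs the physical Hilbert space and proves its independence of the lapse (Theorem 1). Sec 4 constructs the sojourn and class operators (Theorem 2). These two sections settle Issues 1 and 2 for the models in question. Sec 5 contains the main result, that two regions give a complete set (Theorem 3), which settles Issue 3. Sec 6 determines the logic of region propositions (Theorem 4), which settles Issue 4. Sec 7 treats the relational triangle and shows that two of the hypotheses cannot be dropped. Sec 8 concludes, and Appendix A proves a decay lemma.

\section{Some notions used in this paper}

\subsection{Expansive RPM's}

Take $N\geq3$ particles in dimension $d\geq1$, and set $\hbar=1$. The mass-weighted relative Jacobi vectors form a point $x=(\rho^1,\dots,\rho^{N-1})$ of $X=\mathbb{R}^n$, with $n=d(N-1)$. Put $r=|x|$ and $B_L=\{r<L\}$. The zero angular momentum constraint says that $\psi$ is invariant under $SO(d)$, and `invariant' always has this meaning below. The energy constraint is
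\begin{equation}
H\psi:=(-\Delta-W)\psi=0,\qquad W:=2(E-V).
\end{equation}
A {\it solution} is a weak solution in $H^1_\loc$. I work with invariant functions on all of $X$, so no gauge is fixed and collinear configurations need no special treatment.

I call the model {\bf expansive} if the following hold.

\medskip
\noindent E1) $W$ is locally in the Kato class \cite{Simon}. It is locally bounded off a closed invariant null set $\Sigma$ whose complement is connected.

\noindent E2) $W=\sum_jW_j$ is a finite sum of non-negative invariant functions, homogeneous of degrees $a_j>-2$. Moreover $W\geq c>0$ on the unit sphere.

\medskip
\noindent With $\kappa:=2+\min_j a_j>0$, E2) gives
\begin{equation}
r^2W\geq c\,r^{\kappa}\qquad\mbox{for } r\geq1. \label{low}
\end{equation}
The main example is $V=-\sum_{I<J}m_Im_J/|q_I-q_J|$ with $d\geq2$ and $E\geq0$. Here $\Sigma$ is the collision set, which has codimension $d$, and such pair potentials are in the Kato class \cite{Simon}. The free model at $E>0$ and the upside-down oscillator at $E=0$, both discussed in \cite{A12}, are expansive for every $d$.

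I use three standard consequences of E1). The first two are in \cite{Simon}. The third follows from Theorem XIII.63 of \cite{RS}, applied on $X\setminus\Sigma$.

\medskip
\noindent F1) For all $L,\delta>0$ there is a $C$ such that $\int W|u|^2\leq\delta\int|\nabla u|^2+C\int|u|^2$ for $u\in H^1$ supported in $B_L$. The same holds for any non-negative function that is locally in the Kato class.

\noindent F2) Solutions are continuous, and $\sup_{B_L}|\psi|\leq C_L\|\psi\|_{L^2(B_{2L})}$.

\noindent F3) A solution that vanishes on a nonempty open set is zero. Hence, given finitely many nonzero solutions, every nonempty open set contains a point at which none of them vanishes.

\subsection{Admissible frames}

A choice of lapse, or conformal frame, is an invariant function $w$ that is positive almost everywhere and locally in the Kato class. Its time parameter is $\d\tau=\frac12w\,\d t$, where $t$ is Newtonian time. Thus $w=2\Omega^2$ in the notation of \cite{A12}. The constraint in this frame is
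\[
H_w=w^{-1}H ,
\]
acting in the invariant subspace of $L^2(w):=L^2(X,w\,\d x)$. Its domain consists of all invariant $u\in L^2(w)\cap H^1_\loc$ with $w^{-1}Hu\in L^2(w)$. I call $w$ {\bf admissible} if

\medskip
\noindent A1) $H_w$ is self-adjoint, and

\noindent A2) $|\ln w(e^sx)-\ln w(x)|\leq C|s|$ for all $s$ and almost all $x$.

\begin{lemma}\label{frames}
A1) holds if $r^2w$ is bounded away from zero for large $r$ and, for some $C_0$, one has $\int W|u|^2\leq\frac12\int|\nabla u|^2+C_0\int w|u|^2$ for all compactly supported $u\in H^1$.
\end{lemma}

\begin{proof}
The quadratic form $\mathfrak{a}$ of $H+(C_0+1)w$ is equivalent to $\int(|\nabla u|^2+w|u|^2)$. Its closure from $C_c^\infty$ defines a surjective self-adjoint restriction of $H_w+C_0+1$. It is therefore enough to show that $H_w+C_0+1$ is injective. Let $u$ be in its kernel. Let $\chi$ be a cutoff equal to 1 on $B_L$ and supported in $B_{2L}$, with $|\nabla\chi|\leq2/L$. Testing the equation with $\chi^2\bar u$ gives
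\[
\int w|\chi u|^2\leq\mathfrak{a}[\chi u]=\int|\nabla\chi|^2|u|^2\leq C\int_{r>L}w|u|^2 .
\]
Letting $L\to\infty$ gives $u=0$.
\end{proof}

So the Jacobi frame $w=W$ is admissible for every expansive model. For Newtonian gravity the Newtonian frame $w=2$ is also admissible, since F1) then holds uniformly on $X$.

\section{The physical Hilbert space}

\subsection{Classical preliminary}

Along a classical orbit the dilational momentum obeys
\[
\frac{\d(x\cdot p)}{\d t}=W+\tfrac12x\cdot\nabla W\geq\frac{\kappa}{2}W>0 .
\]
This is the Lagrange--Jacobi monotonicity used in \cite{BKM}. It does not depend on integrability. The proof of the next theorem rests on its quantum counterpart.

Let $\Phi$ be the space of invariant, compactly supported $L^2$ functions.

\begin{theorem}
For an expansive RPM there is a linear map $f\mapsto\Psi[f]$ from $\Phi$ to the invariant solutions, with the following properties.

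\noindent a) For every admissible frame $w$, and every $f\in\Phi$ with $f/w\in L^2(w)$,
\begin{equation}
\Psi_\eta[f]:=\int_{-\infty}^\infty\d\tau\,e^{-\eta|\tau|}e^{-i\tau H_w}(f/w)\ \longrightarrow\ \Psi[f]\qquad\mbox{as }\eta\downarrow0, \label{GA}
\end{equation}
locally in $L^2$ and locally in $L^2(w)$. The limit does not depend on $w$.

\noindent b) The formula $\langle\Psi[f],\Psi[g]\rangle=\int\bar f\,\Psi[g]\,\d x$ defines an inner product. The completion $\Hil$ is a separable Hilbert space of invariant solutions. It satisfies $\sup_{B_L}|\psi|\leq C_L\|\psi\|$, and complex conjugation is antiunitary on it.

\noindent c) $\Psi[f]=0$ if and only if $f=Hu$ for a compactly supported $u\in H^1$. The space $\Hil$ is infinite-dimensional, and every invariant solution is a locally uniform limit of elements of $\Hil$.
\end{theorem}

\subsection{Quantum working}

Introduce the symmetric {\it bilinear} forms
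\[
K(u,v)=\int\nabla u\cdot\nabla v,\qquad W_j(u,v)=\int W_juv,\qquad w(u,v)=\int wuv .
\]
Put $\gamma=\kappa/2$ and $\gamma_j=2+a_j-\gamma>0$, and set
\[
h=K-\sum_jW_j,\qquad b=\gamma K+\sum_j\gamma_jW_j .
\]
Write $\|u\|_b^2=b(u,\bar u)$ and $\|u\|_w^2=w(u,\bar u)$. Let $\En$ be the Hilbert space of $u\in H^1_\loc$ with $\|u\|_b<\infty$. The Poincar\'e inequality and (\ref{low}) give $\|u\|_{H^1(B_L)}\leq C_L\|u\|_b$. Also $C_c^\infty$ is dense in $\En$: cut off using (\ref{low}), then mollify using F1).

The dilations $U_su(x)=e^{s\beta}u(e^sx)$, with $\beta=(n-2+\gamma)/2$, are strongly continuous on $\En$. They satisfy
\begin{equation}
K(U_su,U_sv)=e^{\gamma s}K(u,v),\qquad W_j(U_su,U_sv)=e^{-\gamma_js}W_j(u,v). \label{scale}
\end{equation}
Thus $b$ is the derivative of $h$ under dilation.

For $0<\mu\leq1$ and $\eta\geq0$, consider
\[
p=h-i\mu b-i\eta w .
\]
Its domain is $\En\cap L^2(w)$ if $\eta>0$, and $\En$ if $\eta=0$. The form $-\Im p(u,\bar u)$ is coercive. By the Lax--Milgram theorem, each compactly supported $f\in L^2$ determines a unique $u=G_{\mu,\eta}f$ with $p(u,v)=\int fv$ for all $v$. The operator $G_{\mu,\eta}$ preserves invariance. It is symmetric, in that $\int g\,G_{\mu,\eta}f=\int f\,G_{\mu,\eta}\,g$.

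\begin{lemma}\label{LAP}
For each $L$, the operators $G_{\mu,\eta}$ converge in norm on $L^2(B_L)$ as $\mu\downarrow0$, uniformly in $\eta\geq0$. Call the limit $G_{0,\eta}$, and put $G=G_{0,0}$. Then
\[
(H-i\eta w)G_{0,\eta}f=f,
\]
and $G_{0,\eta}f\in L^2(w)$ for $\eta>0$. As $\eta\downarrow0$, $G_{0,\eta}f\to Gf$ locally in $L^2$ and locally in $L^2(w)$.
\end{lemma}

\begin{proof}
{\it Step 1: a virial estimate.} Let $f\neq0$ be real and supported in $B_L$. Put $u=G_{\mu,\eta}f$ and $\Gamma=\int fu$. Taking $v=\bar u$ in the equation, and differentiating the equation in $\mu$, give respectively
\begin{equation}
y:=\Im\Gamma=\mu\|u\|_b^2+\eta\|u\|_w^2>0,\qquad\partial_\mu\Gamma=i\,b(u,u). \label{y}
\end{equation}
Terms in $w$ are to be omitted when $\eta=0$. Let $p_s(u,v)=p(U_su,U_sv)$. By symmetry of $p$,
\[
(p_s-p)(u,U_{-s}u)=p(U_su,u)-p(u,U_{-s}u)=\int f\,(U_su-U_{-s}u).
\]
Divide by $s$ and let $s\to0$. The right side tends to $2\int f(x\cdot\nabla u+\beta u)$, which has modulus at most $C_L\|f\|_2\|u\|_b$. On the left, (\ref{scale}) shows that the $h$ term tends to $b(u,u)$ and that the $\mu b$ term is bounded by $C\mu\|u\|_b^2$. By A2), the $\eta w$ term is bounded by $C\eta\|u\|_w^2$. Hence
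\begin{equation}
|\partial_\mu\Gamma|\leq C_L\|f\|_2\sqrt{y/\mu}+Cy, \label{diff}
\end{equation}
with constants independent of $\mu$ and $\eta$.

{\it Step 2: the limit $\mu\downarrow0$.} By (\ref{diff}), $|\partial_\mu\sqrt y|\leq C_L\|f\|_2\,\mu^{-1/2}+C\sqrt y$. Gronwall's inequality gives, for all $\mu,\mu'\in(0,1]$,
\begin{equation}
\sqrt{y(\mu)}\leq C\sqrt{y(\mu')}+C_L\|f\|_2\,\big|\sqrt\mu-\sqrt{\mu'}\big| . \label{gron}
\end{equation}
At $\mu=1$ one has $y\leq|\Gamma|\leq C_L\|f\|_2\sqrt y$. Taking $\mu'=1$ in (\ref{gron}) therefore gives $y\leq C_L\|f\|_2^2$ for all $\mu$ and $\eta$. Then (\ref{diff}) gives $|\partial_\mu\Gamma|\leq C_L\|f\|_2^2\,\mu^{-1/2}$. Integrating and polarizing,
\begin{equation}
\|G_{\mu,\eta}-G_{\mu',\eta}\|_{L^2(B_L)\to L^2(B_L)}\leq C_L\big|\sqrt\mu-\sqrt{\mu'}\big| . \label{hol}
\end{equation}
This proves the uniform convergence. With the bound at $\mu=1$, it also shows that the $G_{\mu,\eta}$ are uniformly bounded on $L^2(B_L)$.

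Next take $v=\chi^2\bar u$, with $\chi$ a cutoff, and keep the real part of the equation. The $\eta$ term drops out, and F1) gives
\begin{equation}
\|u\|_{H^1(B_L)}\leq C_L\big(\|u\|_{L^2(B_{2L})}+\|f\|_2\big), \label{cac}
\end{equation}
uniformly in $\mu$ and $\eta$. So the convergence is also weak in $H^1_\loc$, and the equation passes to the limit. The bound on $y$ and Fatou's lemma give $G_{0,\eta}f\in L^2(w)$ for $\eta>0$.

{\it Step 3: the limit $\eta\downarrow0$.} Fix $\mu>0$. By (\ref{y}), $u$ stays bounded in $\En$ as $\eta\downarrow0$. For $v\in C_c^\infty$ one has $|\eta\,w(u,v)|\leq\sqrt{\eta y}\,\|v\|_w\to0$. Every weak limit point of $u$ thus solves the problem with $\eta=0$, and so equals $G_{\mu,0}f$. By Rellich compactness, $G_{\mu,\eta}f\to G_{\mu,0}f$ in $L^2_\loc$. Since (\ref{hol}) is uniform in $\eta$, the same holds at $\mu=0$. Finally, (\ref{cac}) and F1) for $w$ give local convergence in $L^2(w)$.
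\end{proof}

\subsection{Proof of Theorem 1}

Define $\Psi[f]=2\,\Im Gf$ for real $f\in\Phi$, and extend complex-linearly. This is an invariant solution, because $HGf=f$ is real. No frame enters its definition.

\medskip
\noindent a) By Lemma \ref{LAP} and A1), $G_{0,\eta}f=(H_w-i\eta)^{-1}(f/w)$. The integral in (\ref{GA}) equals
\[
-i\,\{(H_w-i\eta)^{-1}-(H_w+i\eta)^{-1}\}(f/w).
\]
For real $f$ this is $2\,\Im G_{0,\eta}f$, so Lemma \ref{LAP} gives the limit.

\medskip
\noindent b) On real $f$ and $g$, the form $\int f\Psi[g]$ is real and symmetric. It is non-negative by (\ref{y}). So $\int\bar f\Psi[g]$ is Hermitian, non-negative and bounded on each $L^2(B_L)$. It depends only on $\Psi[f]$ and $\Psi[g]$. The Cauchy--Schwarz inequality with $f=1_{B_L}\Psi[g]$ gives
\[
\|\Psi[g]\|_{L^2(B_L)}\leq C_L\|\Psi[g]\| .
\]
Hence the inner product is definite, and a Cauchy sequence converges in $L^2_\loc$. The limit is a solution, because (\ref{cac}) also holds for solutions, with $f=0$. The identity
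\begin{equation}
\langle\Psi[f],\psi\rangle=\int\bar f\psi \label{rep}
\end{equation}
extends to the completion. It shows that each vector of $\Hil$ is determined by its function. The pointwise bound now follows from F2).

Conjugation is antiunitary because $\overline{\Psi[f]}=\Psi[\bar f]$. Separability follows from the continuity of $\Psi$ on the invariant part of each $L^2(B_L)$. The $f$ allowed in a) are dense there, so every admissible frame yields the same completion.

\medskip
\noindent c) If $f=Hu$ with $u$ compactly supported, then $\int f\psi=h(u,\psi)=0$ for every solution $\psi$. Hence $\Psi[f]=0$ by (\ref{rep}).

Conversely, let $\Psi[f]=0$, with $f$ supported in $\bar B_L$ and $L\geq1$. We may take $f$ real. At $\eta=0$ we then have $y(\mu')\to0$ as $\mu'\downarrow0$, so (\ref{gron}) gives $y(\mu)\leq C\mu$. By (\ref{y}), $G_{\mu,0}f$ is bounded in $\En$, and so $u=Gf$ lies in $\En$. Lemma \ref{Rel} of Appendix A says that an element of $\En$ solving $Hu=0$ for $r>L$ vanishes there. Thus $f=Hu$ with $u\in H^1_0(B_L)$.

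It follows that any $f\in\Phi$ which annihilates $\Hil$ annihilates every solution. Now $\Phi$ is the dual of the invariant part of $L^2_\loc$. So $\Hil$ is dense in the invariant solutions by the Hahn--Banach theorem, and F2) makes the approximation locally uniform.

Lastly, let $\mathcal S$ be the space of invariant solutions on $B_1$ that lie in $H^1(B_1)$. By F1), $H:H^1_0(B_1)\to H^{-1}(B_1)$ is a compact perturbation of an isomorphism. So the Dirichlet problem is solvable for a finite-codimensional space of invariant boundary data. The functions $|\rho^1|^{2j}$, $j=0,1,\dots$, are independent on the unit sphere, since $N\geq3$. Hence $\mathcal S$ is infinite-dimensional. Suppose $\phi\in\mathcal S$ and $\Psi[1_{B_1}\bar\phi]=0$. Then $1_{B_1}\bar\phi=Hu$ with $u\in H^1_0(B_1)$, so $\int_{B_1}|\phi|^2=h(u,\phi)=0$. Therefore $\Hil$ is infinite-dimensional. \qed

\section{Halliwell's objects as exact Dirac beables}

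From now on fix an expansive model and an admissible frame. A {\it region} is a nonempty bounded open invariant subset of $X$.

\subsection{Sojourn operators and sharp class operators}

By Theorem 1b), there are vectors $e_x\in\Hil$, locally bounded in norm, with $\psi(x)=\langle e_x,\psi\rangle$. Off $\Sigma$, interior elliptic estimates also bound $\nabla\psi$ locally by $\|\psi\|$. So $x\mapsto e_x$ is norm continuous there. Define the {\bf sojourn operator} and the {\bf sharp class operator} of a region $R$ by
\begin{equation}
\langle\phi,T_R\psi\rangle=\int_R\bar\phi\,\psi\,w\,\d x,\qquad C_R(\epsilon)=\theta(T_R-\epsilon). \label{T}
\end{equation}
The latter is the spectral projector of $T_R$ for $(\epsilon,\infty)$. Both act on $\Hil$, so they preserve all of the constraints.

\begin{theorem}
a) Let $1_R(\tau)=e^{i\tau H_w}1_Re^{-i\tau H_w}$, and let $f,g$ be as in Theorem 1a). Then
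\begin{equation}
\langle\Psi[f],T_R\Psi[g]\rangle=\lim_{\eta\downarrow0}\iint\d\tau\,\d\sigma\,e^{-\eta(|\tau|+|\tau+\sigma|)}\big(f/w,\;1_R(\tau)\,e^{-i\sigma H_w}(g/w)\big)_{L^2(w)} . \label{int}
\end{equation}
b) $T_R$ is positive, injective and trace class. For $\epsilon>0$, $C_R(\epsilon)$ has finite rank. As $\epsilon\downarrow0$ it tends strongly to the identity.
\end{theorem}

\begin{proof}
a) Substituting $\tau'=\tau+\sigma$ turns the double integral into $\int_R\overline{\Psi_\eta[f]}\,\Psi_\eta[g]\,w\,\d x$. Now apply Theorem 1a).

b) Positivity is clear. Summing (\ref{T}) over an orthonormal basis gives $\mathrm{Tr}\,T_R=\int_R\|e_x\|^2w\,\d x<\infty$. If $T_R\psi=0$, then $\psi$ vanishes on $R$, so $\psi=0$ by F3). The rest is the spectral theorem.
\end{proof}

\noindent Note 1) The $\sigma$ integral in (\ref{int}) is the group average that defines the physical inner product. So (\ref{int}) identifies $T_R$ with $\int1_R(\tau)\,\d\tau$, the operator version of (\ref{cl}).

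\noindent Note 2) The frame enters (\ref{T}) only through the product $w1_R$. Anderson's rule that the window function scales as $\Omega^{-2}$ keeps this product fixed. With that rule, $T_R$ is exactly the same in all admissible frames.

\noindent Note 3) Classically one lets $\epsilon\downarrow0$ in (\ref{cl}). By b), the quantum limit would assign probability 1 to visiting every region. So $\epsilon$ must be kept as a finite resolution.

\subsection{Softened class operators}

Suppose that $w$ is bounded on $R$. Let $J\psi=\sqrt w\,\psi|_R$, which maps $\Hil$ to the invariant part of $L^2(R)$. On the latter space let $M=1_R\sqrt w\,G\sqrt w\,1_R$. Then $J^*J=T_R$, and (\ref{rep}) gives $JJ^*=-i(M-M^*)$.

Halliwell's operator for not entering $R$ is the $S$-matrix of the potential $-i\lambda1_R$, with $\lambda>0$ \cite{H09}. I define it on $\Hil$ by the usual stationary formula for that $S$-matrix,
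\[
S_R(\lambda)=1-\lambda J^*(1-i\lambda M)^{-1}J .
\]
The inverse exists because $\Re(1-i\lambda M)=1+\frac\lambda2JJ^*\geq1$. With $\xi=(1-i\lambda M)^{-1}J\psi$, the same identity gives $\|S_R(\lambda)\psi\|^2=\|\psi\|^2-2\lambda\|\xi\|^2$. Thus $S_R(\lambda)$ is a contraction. Moreover $1-S_R(\lambda)$ is compact, and
\begin{equation}
\{1-S_R(\lambda)\}/\lambda\longrightarrow T_R\quad\mbox{in norm as }\lambda\downarrow0. \label{soft}
\end{equation}

\section{Two regions give a complete set}

\subsection{Statement}

The configurations outside $\Sigma$ whose Jacobi vectors have maximal rank form an open dense set with a single orbit type. Its quotient by $SO(d)$ is a smooth manifold of dimension at least 2. Fix any coordinate patch $U$ in it, however small, over which $w$ is continuous and positive. The measure $w\,\d x$ descends to $m(q)\,\d q$ on $U$, with $m$ continuous and positive. The vectors $e_x$ descend to vectors $e_q$.

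A {\bf cell} is the interior of a smoothly embedded closed ball of full dimension in $U$. I identify it with the region of $X$ above it. The embeddings, with the $C^\infty$ topology, form an open subset of a Fr\'echet space, and hence a Baire space. `Generic' refers to a dense $G_\delta$ subset of this space.

\begin{theorem}
Let $R_1$ be any region. For a generic cell $R_2$ in $U$, the polynomials without constant term in $T_{R_1}$ and $T_{R_2}$ are norm dense in the compact operators on $\Hil$. In particular, $\{T_{R_1},T_{R_2}\}$ is a complete set of Dirac beables. No single sojourn operator is complete.
\end{theorem}

It is well known that a generic pair of Hermitian matrices is irreducible; compare \cite{Lloyd}. That does not suffice here. One operator is prescribed and may have degenerate spectrum, and the other can be varied only by moving a boundary. The use of boundary variations with Baire's theorem follows the pattern of generic simplicity arguments for eigenvalues \cite{Uhl}.

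\subsection{Finite-dimensional preliminary}

Let $F\subset\Hil$ have finite dimension $\ell\geq2$ and orthogonal projector $\Pi$. Put
\[
f_q=\Pi e_q,\qquad Z_q=|f_q\rangle\langle f_q| ,
\]
so that $\langle f_q,\psi\rangle=\psi(q)$ for $\psi\in F$. A pair of Hermitian operators on $F$ is {\it irreducible} if only scalars commute with both. By the double commutant theorem, such a pair generates $\mathrm{End}\,F$ as a unital algebra.

\begin{lemma}\label{points}
Let $A$ be a non-scalar Hermitian operator on $F$, and let $O\subset U$ be nonempty and open. Then some real linear combination $B_0$ of the $Z_q$, $q\in O$, forms an irreducible pair with $A$.
\end{lemma}

\begin{proof}
By F3), choose $q_1\in O$ at which two eigenvectors of $A$ with different eigenvalues are both nonzero. Then $g_1:=f_{q_1}$ is nonzero and is not an eigenvector of $A$. So $a:=Ag_1$ lies outside $F_1:=\mathbb Cg_1$.

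Let $2\leq i\leq\ell$. Suppose that $F_{i-1}=\mathrm{span}(f_{q_1},\dots,f_{q_{i-1}})$ has dimension $i-1$ and does not contain $a$. Let $a'\neq0$ be the component of $a$ orthogonal to $F_{i-1}$. If $i<\ell$, also take a nonzero $z\in F$ orthogonal to $F_{i-1}$ and to $a$. By F3), choose $q_i\in O$ with $a'(q_i)\neq0$ and, if $i<\ell$, with $z(q_i)\neq0$. The component $g_i$ of $f_{q_i}$ orthogonal to $F_{i-1}$ satisfies
\begin{equation}
\langle g_i,Ag_1\rangle=\langle f_{q_i},a'\rangle=a'(q_i)\neq0. \label{star}
\end{equation}
So $F_i$ has dimension $i$. If $i<\ell$, then $a\notin F_i$. For otherwise $F_i=F_{i-1}+\mathbb Ca$ would be orthogonal to $z$, contrary to $z(q_i)\neq0$. The induction thus yields an orthogonal basis $g_1,\dots,g_\ell$ obeying (\ref{star}) for $i\geq2$.

Put $B_t=\sum_jt^jZ_{q_j}$ for $0<t<1$, and fix $i$. The operator $t^{-i}\sum_{j\leq i}t^jZ_{q_j}$ vanishes on $F\ominus F_i$. On $F_i$ it is bounded below by some $c_i>0$ independent of $t$. It differs from $t^{-i}B_t$ by a positive operator of norm $O(t)$. Hence $t^{-i}B_t$ has $i$ eigenvalues that are at least $c_i$, and the others are $O(t)$. The spectral subspace of the former tends to $F_i$ as $t\downarrow0$.

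This holds for every $i$. So for small $t$ the spectrum of $B_t$ is simple, and its eigenlines $\mathbb Cb_i$ tend to the lines $\mathbb Cg_i$. By (\ref{star}), $\langle b_i,Ab_1\rangle\neq0$ for all $i\geq2$ once $t$ is small. An operator commuting with $B_t$ is diagonal in the basis $b_i$. If it also commutes with $A$, each of its diagonal entries equals the first. Take $B_0=B_t$.
\end{proof}

\subsection{Proof of Theorem 3}

{\it Step 1: reduction to finite dimension.} The operator $T_{R_1}$ is compact, positive and injective. So $\Hil$ is the orthogonal sum of its eigenspaces, which are finite-dimensional and infinite in number. Let $F$ be the sum of the first $j\geq2$ of them. Its projector $\Pi$ lies in the closed algebra generated by $T_{R_1}$. On $F$, put
\[
A=T_{R_1}|_F,\qquad B(R)=\Pi T_R\Pi=\int_RZ_q\,m(q)\,\d q .
\]
Let $\mathcal O_j$ be the set of cells $R$ for which $(A,B(R))$ is irreducible. If $R_2\in\bigcap_j\mathcal O_j$, then the closed algebra generated by $T_{R_1}$ and $T_{R_2}$ contains $\mathrm{End}\,F$ for every $j$. The union of these matrix algebras is norm dense in the compact operators. By Baire's theorem, it remains to prove that each $\mathcal O_j$ is open and dense.

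{\it Step 2: openness.} A pair $(A,B)$ is irreducible exactly when the linear map $Y\mapsto([A,Y],[B,Y])$ has rank $\ell^2-1$. This is the condition $\mathcal P(B)\neq0$, where the real polynomial $\mathcal P$ is the sum of the squared moduli of the minors of that order. Since $B(R)$ depends continuously on the embedding, $\mathcal O_j$ is open.

{\it Step 3: choice of a cell.} Let $\mathcal U$ be a nonempty open set of cells. Choose $R\in\mathcal U$ to maximize the dimension of
\[
\mathcal V=\mathrm{span}_{\mathbb R}\{Z_q:q\in\partial R\}.
\]
I claim that $Z_q\in\mathcal V$ throughout some open neighbourhood $O$ of $\partial R$.

Fix $q_0\in\partial R$. Choose boundary points $q_1,\dots,q_\nu$ for which the $Z_{q_i}$ form a basis of $\mathcal V$. They can be taken different from $q_0$, because $Z_q$ is continuous and $\partial R$ has no isolated points. Take a bump function $\chi$ that equals 1 at $q_0$ and vanishes at $q_1,\dots,q_\nu$. For $q$ close to $q_0$, the diffeomorphism $q'\mapsto q'+\chi(q')(q-q_0)$ takes $R$ to a cell in $\mathcal U$. The boundary of that cell contains $q,q_1,\dots,q_\nu$. Maximality forces $Z_q\in\mathcal V$, which proves the claim.

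By Lemma \ref{points}, $\mathcal V$ therefore contains some $B_0$ with $\mathcal P(B_0)\neq0$.

{\it Step 4: density.} Choose smooth vector fields $\xi_1,\dots,\xi_\nu$, compactly supported in $O$, such that the operators
\begin{equation}
\int_{\partial R}(\xi_i\cdot\mathbf n)\,Z_q\,m(q)\,\d S \label{had}
\end{equation}
form a basis of $\mathcal V$. Here $\mathbf n$ is the outward normal. This is achieved by taking $\xi_i$ outward-pointing, of unit weighted flux, and concentrated near $q_i$, since (\ref{had}) is then close to $Z_{q_i}$.

For small $s\in\mathbb R^\nu$, let $R_s\in\mathcal U$ be the image of $R$ under $\mathrm{id}+\sum_is_i\xi_i$. It agrees with $R$ outside $O$, so $B(R_s)-B(R)\in\mathcal V$. This is a $C^1$ function of $s$, and its partial derivatives at $0$ are the operators (\ref{had}). By the inverse function theorem, the $B(R_s)$ fill a neighbourhood of $B(R)$ in the affine space $B(R)+\mathcal V$.

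For large $t$, the pair $(A,B_0+B(R)/t)$ is irreducible, by continuity of $\mathcal P$. Hence so is $(A,B(R)+tB_0)$. Thus the polynomial $\mathcal P$ is not identically zero on $B(R)+\mathcal V$, and it cannot vanish on a nonempty open subset of that space. Some $R_s$ therefore lies in $\mathcal O_j\cap\mathcal U$. This proves density.

Finally, a single $T_R$ commutes with its own nontrivial spectral projectors, so it is never irreducible. \qed

\subsection{Class operators and decoherence functionals}

\begin{corollary}
Let $R_1$ and $R_2$ be as in Theorem 3.

\noindent a) The projectors $C_{R_i}(\epsilon)$, with $i=1,2$ and $\epsilon>0$, generate the compact operators as a closed algebra. If $w$ is bounded on $R_1$, so do the operators $1-S_{R_i}(\lambda)$, with $\lambda>0$.

\noindent b) Let $C_\alpha$ range over the finite products of these projectors. The decoherence functionals $\mathrm{Dec}(\alpha,\alpha')=\mathrm{Tr}(C_\alpha\varrho\,C_{\alpha'}^\dagger)$ determine the density matrix $\varrho$ on $\Hil$.
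\end{corollary}

\begin{proof}
a) All of these operators are compact. Each $T_{R_i}$ is a norm limit of linear combinations of its spectral projectors, and is also the limit (\ref{soft}). Now apply Theorem 3.

b) Every product of the projectors has the form $C_{\alpha'}^\dagger C_\alpha$. By a), these products span a dense subspace of the compact operators, whose dual is the trace class.
\end{proof}

\noindent Note 1) This completeness has no classical counterpart. Classical sojourn times all vanish on orbits that miss the regions used. At the quantum level F3) prevents a state from missing a region.

\noindent Note 2) Definition (\ref{T}), Theorem 2b) and the proof of Theorem 3 use only E1) and the properties of $\Hil$ listed in Theorem 1b). So Theorem 3 holds for any other Hilbert space of solutions with those properties, whatever the sign of $W$. If that space is finite-dimensional, as for a bound state level, one has to assume that $T_{R_1}$ is not a scalar.

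\section{The logic of region propositions}

Time reversal acts on $\Hil$ by complex conjugation. Call a closed subspace, or its projector, {\it real} if it is invariant under conjugation. Let $\mathcal L$ be the smallest family of projectors that contains $C_R(\epsilon)$ for every cell $R$ in $U$ and every $\epsilon>0$, and is closed under orthocomplement, meet $\wedge$, join $\vee$ and strong limits.

\begin{theorem}
$\mathcal L$ consists of exactly the real projectors. Thus it is the full lattice of closed subspaces of an infinite-dimensional real Hilbert space. In particular it is not distributive.
\end{theorem}

\begin{proof}
By (\ref{T}), $T_R$ commutes with conjugation. The operations defining $\mathcal L$ preserve reality, so every member of $\mathcal L$ is real.

For the converse, note that each $e_q$ is a real vector, because conjugation is antiunitary. Suppose $e_q\neq0$. Let cells $R$ shrink to $q$, and put $|R|=\int_Rw\,\d x$. Norm continuity of $e_q$ gives $T_R/|R|\to|e_q\rangle\langle e_q|$ in norm. So $C_R(\frac12|R|\,\|e_q\|^2)$ tends in norm to the projector onto $\mathbb Ce_q$. Hence $\mathcal L$ contains this ray.

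By F3), the $e_q$ with $q\in U$ have dense span. Select a linearly independent sequence $e_{q_1},e_{q_2},\dots$ with dense span. Let $F\in\mathcal L$ be the span of the first $\ell\geq3$ of them, and let $\Pi$ be its projector. For each $q\in U$,
\[
\mathbb C\,\Pi e_q=(\mathbb Ce_q\vee F^\perp)\wedge F\in\mathcal L .
\]
Let $\phi_1,\dots,\phi_\ell$ be the basis of $F$ dual to the $e_{q_i}$. These are real nonzero solutions, and $\Pi e_q=\sum_i\phi_i(q)\,e_{q_i}$. By F3), we can choose $q\in U$ with all $\phi_i(q)\neq0$. Put $v_i=\phi_i(q)\,e_{q_i}$. Then $\mathcal L$ contains the rays of the real basis $v_1,\dots,v_\ell$ and the ray of $\sum_iv_i$.

The classical theorem on M\"obius nets \cite{VY} states that, for $\ell\geq3$, repeated joins and meets of these $\ell+1$ rays produce every ray with rational coordinates in the basis $v_i$. By closure, $\mathcal L$ contains every real ray of $F$. Letting $\ell\to\infty$, it contains every real ray of $\Hil$. Any real projector is a strong limit of finite joins of such rays.
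\end{proof}

So although regions form a Boolean algebra, their exact class operators do not. The only propositions missing from $\mathcal L$ are those that distinguish a state from its time reverse. Ordered products do make this distinction: $i[T_{R_1},T_{R_2}]$ is odd under conjugation. This is why Theorem 3 yields the whole complex operator algebra.

\section{Example: triangleland}

\subsection{Sojourn operators}

Take $N=3$ and $d=2$. Invariant functions are functions of the Dragt vector $\mathbf D\in\mathbb R^3$ used in \cite{A12}, whose length is the moment of inertia $I=r^2$. On such functions $\Delta=4I\Delta_{\mathbf D}$, and $\d^4x$ descends to $\pi\,\d^3\mathbf D/(4I)$.

Consider the isotropic upside-down oscillator at zero energy, $W=4k^2I$. The frame $w=8I$ is a constant multiple of the Jacobi frame, so it is admissible. In this frame $H_w=-\frac12(\Delta_{\mathbf D}+k^2)$. By Fourier transformation, the group average $2\pi\delta(H_w)$ has kernel
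\[
\frac{\sin k|\mathbf D-\mathbf D'|}{\pi|\mathbf D-\mathbf D'|}=4k\sum_{l,m}j_l(kI)\,j_l(kI')\,Y_{lm}(\mathbf D/I)\,\overline{Y_{lm}(\mathbf D'/I')}
\]
with respect to $\d^3\mathbf D'$. The eigenvalues of $T_R=J^*J$ are the nonzero eigenvalues of $JJ^*$, which is this kernel restricted to $R$. Hence $\mathrm{Tr}\,T_R=k\,\mathrm{vol}(R)/\pi$. For the region $I<I_0$, the eigenvalues are
\[
\tau_l=4k\int_0^{I_0}j_l(kI)^2I^2\,\d I ,
\]
with $2l+1$ eigenvectors for each $l$.

Two round balls in Dragt space always share a rotation axis. Rotations about it commute with both sojourn operators, so such a pair is not complete. Thus `generic' cannot be deleted from Theorem 3. By that theorem, an arbitrarily small smooth deformation of a ball lying in $U$ makes the pair complete.

\subsection{A frame in which conformal invariance fails}

Replace $w$ by $w'=w\,(1+\alpha\cos2kI)$, with $0<\alpha<1$. Then A1) holds by Lemma \ref{frames}, but A2) fails. For $u=v(I)/I$, the equation $(H-i\eta w')u=0$ reads
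\[
v''+k^2v=-2i\eta\,(1+\alpha\cos2kI)\,v .
\]
Write $v=c_1\sin kI+c_2\cos kI$ and $v'=k(c_1\cos kI-c_2\sin kI)$. Variation of constants shows that over one period $\pi/k$ the vector $(c_1,c_2)$ is multiplied by
\[
1+\frac{i\pi\eta}{2k^2}\begin{pmatrix}0&-(2+\alpha)\\2-\alpha&0\end{pmatrix}+O(\eta^2).
\]
The displayed matrix has distinct eigenvalues. So, as $\eta\downarrow0$, the contracting eigenvector tends to $(i\zeta,1)$, where $\zeta=\sqrt{(2+\alpha)/(2-\alpha)}$. The radial Green function, with $v(0)=0$, therefore tends to
\[
k^{-1}\sin kI_<\,\{\cos kI_>+i\zeta\sin kI_>\}.
\]
Its imaginary part is $\zeta>1$ times its value at $\alpha=0$. Thus the group average in the $l=0$ sector is multiplied by $\zeta$. So is the eigenvalue $\tau_0$, even when the window function is rescaled as in Note 2 of Sec 4.1. Self-adjointness and correct conformal weights are therefore not enough for frame independence.

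\section{Conclusion}

\subsection{Summary of results}

For expansive RPM's, Halliwell's construction gives exact Dirac beables on a physical Hilbert space that is common to all admissible frames. This includes the zero-energy Newtonian $N$-body universe in three dimensions. Two configuration space regions give a complete set, so no phase space generalization is needed. Two is the least possible number of sojourn operators. The sharp class operators generate all time-reversal invariant propositions. None of the proofs uses integrability, a choice of clock or a WKB ansatz.

\subsection{Caveats}

\noindent Caveat 1) Theorem 3 is a genericity statement. It does not certify any particular pair of regions. Nor does it give a stability bound for the reconstruction in Corollary 1.

\noindent Caveat 2) I have not proved a semiclassical limit, nor that products of class operators decohere. The projector $C_R(\epsilon)$ quantizes the step function in (\ref{cl}) directly. I do not claim that its kernel reduces to the semiclassical kernel of \cite{H03,A12}.

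\noindent Caveat 3) The operator ordering is that of Dirac quantization on $X$. For the triangle it agrees with the reduced conformal ordering of \cite{A12}, as Sec 7.1 shows. In general the two can differ.

\noindent Caveat 4) Theorem 1 does not cover Newtonian gravity at $E<0$, or pure-shape RPM's. Also, F2) and F3) rely on a positive-definite kinetic metric, so the proofs do not carry over to minisuperspace.

\appendix
\section{Absence of exterior solutions of finite $b$-norm}

The following proof adapts the monotone functional method of Kato and Agmon \cite{Kato}.

\begin{lemma}\label{Rel}
If $u\in\En$ solves $Hu=0$ for $r>L\geq1$, then $u=0$ for $r>L$.
\end{lemma}

\begin{proof}
We may take $u$ real. For $t>\ln L$ and $\omega\in\mathbb S^{n-1}$, put $v(t,\omega)=e^{(n-2)t/2}u(e^t\omega)$. Then
\[
v''+(Q-\Lambda)v=0,\qquad Q=\sum_je^{(2+a_j)t}W_j(\omega),\qquad\Lambda=-\Delta_{\mathbb S}+\tfrac14(n-2)^2 .
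\]
Here $Q\geq ce^{\kappa t}$ and $Q'\geq\kappa Q$. Each $t$-derivative of $Q$ is bounded by a multiple of $Q$. So the local energy estimate and F1), applied repeatedly to difference quotients in $t$, show that $v$ is a smooth function of $t$ with values in $H^1(\mathbb S^{n-1})$. Below, norms and pairings are those of $L^2(\mathbb S^{n-1})$, and $Q$ and $\Lambda$ are read as forms.

Set $\mathcal N=\|v\|^2$ and $P=\|v'\|^2+(v,(Q-\Lambda)v)$. Since $u\in\En$ and $Q\geq c$, both are integrable at $t=+\infty$. The equation gives $P'=(v,Q'v)\geq\kappa ce^{\kappa t}\mathcal N$. So $P$ increases to zero, and
\begin{equation}
-P(t)\geq\kappa ce^{\kappa t}\int_t^\infty\mathcal N . \label{P}
\end{equation}
For $m>0$, put $v_m=e^{mt}v$ and
\[
P_m=\|v_m'\|^2+\big(v_m,(m^2+Q-\Lambda)v_m\big)=e^{2mt}\big(P+m\mathcal N'+2m^2\mathcal N\big).
\]
The equation gives $P_m'=4m\|v_m'\|^2+(v_m,Q'v_m)\geq0$.

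Suppose that $\mathcal N(t_1)>0$ for some $t_1>\ln L$. Choose $m$ so large that $P_m(t_1)>0$. Then for all $t\geq t_1$,
\[
\mathcal N'+2m\mathcal N>-P/m\geq0 .
\]
Thus $e^{2mt}\mathcal N$ is positive and increasing, and so $\int_t^\infty\mathcal N\geq\mathcal N(t)/(2m)$. Combining this with (\ref{P}) and the last display,
\[
\mathcal N'>\Big(\frac{\kappa ce^{\kappa t}}{2m^2}-2m\Big)\mathcal N .
\]
So $\mathcal N$ is eventually positive and increasing, which contradicts its integrability. Hence $\mathcal N=0$ for all $t>\ln L$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{KI} K.V. Kucha\v{r}, in {\it Proceedings of the 4th Canadian Conference on General Relativity and Relativistic Astrophysics} (World Scientific, 1992); C.J. Isham, gr-qc/9210011.

\bibitem{A12} E. Anderson, {\it Approaching the Problem of Time with a Combined Semiclassical-Records-Histories Scheme}, arXiv:1204.2868. See also arXiv:1111.1472.

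\bibitem{H03} J.J. Halliwell, in {\it The Future of Theoretical Physics and Cosmology} (Cambridge University Press, 2003).

\bibitem{HT} J.J. Halliwell and J. Thorwart, Phys. Rev. D {\bf 65}, 104009 (2002).

\bibitem{H09} J.J. Halliwell, Phys. Rev. D {\bf 80}, 124032 (2009), arXiv:0909.2597.

\bibitem{BB} J.B. Barbour and B. Bertotti, Proc. Roy. Soc. Lond. A {\bf 382}, 295 (1982).

\bibitem{Marolf} D. Marolf, Class. Quantum Grav. {\bf 12}, 1199 (1995); gr-qc/9508015.

\bibitem{Clocks} P.A. H\"ohn, A.R.H. Smith and M.P.E. Lock, arXiv:1912.00033; L. Chataignier, arXiv:1910.02998 and arXiv:2006.05526.

\bibitem{Rescale} J. Louko and E. Mart\'{\i}nez-Pascual, arXiv:1107.1092. See also J. Held and H. Maxfield, arXiv:2509.05412.

\bibitem{VHG} A. Vanrietvelde, P.A. H\"ohn and F. Giacomini, arXiv:1809.05093.

\bibitem{DHKN} B. Dittrich, P.A. H\"ohn, T.A. Koslowski and M.I. Nelson, arXiv:1508.01947.

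\bibitem{Mourre} E. Mourre, Commun. Math. Phys. {\bf 78}, 391 (1981); P. Perry, I.M. Sigal and B. Simon, Ann. Math. {\bf 114}, 519 (1981).

\bibitem{BKM} J. Barbour, T. Koslowski and F. Mercati, Phys. Rev. Lett. {\bf 113}, 181101 (2014).

\bibitem{FS} S. Fournais and E. Skibsted, math-ph/0306051; K. Ito and T. Tagawa, arXiv:2601.01102.

\bibitem{Weak} S. Richard, math/0510504, and references therein; N. Boussaid and S. Gol\'enia, arXiv:0906.1495.

\bibitem{Sojourn} Ph.A. Martin, Acta Phys. Austriaca Suppl. {\bf XXIII}, 157 (1981); R. Brunetti and K. Fredenhagen, quant-ph/0103144.

\bibitem{RV} G. Rozenblum and N. Vasilevski, arXiv:1605.06681.

\bibitem{FO} F. Finster and M. Oppio, arXiv:2004.00419.

\bibitem{Simon} M. Aizenman and B. Simon, Commun. Pure Appl. Math. {\bf 35}, 209 (1982); B. Simon, Bull. Amer. Math. Soc. {\bf 7}, 447 (1982), Secs A.2 and C.1.

\bibitem{RS} M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics IV} (Academic Press, 1978).

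\bibitem{Lloyd} S. Lloyd, Phys. Rev. Lett. {\bf 75}, 346 (1995).

\bibitem{Uhl} K. Uhlenbeck, Amer. J. Math. {\bf 98}, 1059 (1976).

\bibitem{VY} O. Veblen and J.W. Young, {\it Projective Geometry}, Vol. I (Ginn, 1910), where M\"obius nets are called nets of rationality.

\bibitem{Kato} T. Kato, Commun. Pure Appl. Math. {\bf 12}, 403 (1959); S. Agmon, J. Analyse Math. {\bf 23}, 1 (1970).

\end{thebibliography}

\end{document}
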